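\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title[A threshold for the packing measure]{A Sharp Separation Threshold for the Packing Measure of Self-Similar Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tn}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\begin{abstract}
Let $K_u$ be the set of base-$4$ expansions with digits $0,1,u$, and let $s=\log 3/\log 4$. T. Orponen found irrational numbers $u$ with $\calP^s(K_u)=0$. We prove that $\calP^s(K_u)>0$ whenever the irrationality exponent of $u$ is less than $3$, and that the number $3$ is optimal. This is one case of a sharp separation condition for homogeneous self-similar sets. The proof rests on a converse to Orponen's construction: the packing measure can vanish only if there are near-overlaps involving logarithmically few digits.
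\end{abstract}

\maketitle

\section{Introduction}

By the work of C. Bandt and S. Graf \cite{BG} and A. Schief \cite{Sc}, a self-similar set of similarity dimension $s$ has positive $s$-dimensional Hausdorff measure exactly when the open set condition holds. In 2000, Y. Peres, K. Simon and B. Solomyak \cite{PSS} discovered that the packing measure $\calP^s$ tolerates much more overlap: for $s<1$, it is positive for almost every member of many overlapping families. See also M. Rams \cite{Ra}. Peres and Solomyak \cite[Question 2.3]{PS} asked whether it is always positive in the dimension of the set. T. Orponen \cite{Or} showed that it is not, using the family
\[
K_u:=\Big\{\sum_{j\ge 0}d_j4^{-j}:d_j\in\{0,1,u\}\Big\}
\]
and a number $u$ with an extremely sparse expansion.

The dimension of such sets is now understood, thanks to M. Hochman \cite{Ho} and the recent solution of the exact overlaps conjecture \cite{OA,KK}. The question left by \cite{PSS,Or} is how much separation the \emph{measure} requires. We give a sharp answer. Recall that the \emph{irrationality exponent} $\kappa(u)$ is the supremum of those $\kappa$ for which $|u-X/Y|<Y^{-\kappa}$ has infinitely many rational solutions.

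\begin{thm}\label{main1}
Let $s=\log 3/\log 4$. If $u$ is irrational and $\kappa(u)<3$, then $0<\calP^s(K_u)<\infty$. For every real $\kappa>3$, there is $u\in(0,1)$ with $\kappa(u)=\kappa$, $\Hd K_u=s$ and $\calP^s(K_u)=0$.
\end{thm}

The first part covers all irrational algebraic numbers, all badly approximable numbers, and the number $e$. It also covers $u=\sum_j4^{-2^j}$, which is badly approximable \cite{Sha}, although K. Simon and J.-C. Xiao \cite{SX} have shown that two first-level pieces of this $K_u$ intersect in a set of full dimension.

To explain the number $3$, we pass to a general setting. Fix $\lambda\in(0,1)$ and a set $D\subset\R$ of $N\ge2$ digits, with $N\lambda<1$. Write
\[
K:=\Big\{\sum_{j\ge0}d_j\lambda^j:d_j\in D\Big\},\qquad s:=\frac{\log N}{\log(1/\lambda)}<1,\qquad R:=\operatorname{diam}K.
\]
For a finite set $F\subset\R$, let $\Delta_n(F)$ be the minimum of $|\sum_{j<n}(a_j-a_j')\lambda^j|$ over distinct words $a,a'\in F^n$. Following Hochman, we call $F$ \emph{exponentially separated} if there is $c>0$ such that $\Delta_n(F)\ge c^n$ for infinitely many $n$. Our standing assumption is that
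\begin{equation}\label{S}
\text{the difference set } E:=D-D \text{ is exponentially separated.}
\end{equation}
This holds for $K_u$ for every irrational $u$, see Section \ref{planar}. Since $E$ contains a translate of $D$, it implies $\Hd K=s$ by \cite{Ho}. The two quantities to be compared are the \emph{separation exponent} and the \emph{collision probability},
\[
\sigma:=\limsup_{n\to\infty}\frac{\log\Delta_n(D)}{n\log\lambda}\in[1,\infty],\qquad p:=\max_{a\neq0}\frac{\sharp\{d\in D:d+a\in D\}}{N}<1.
\]

\begin{thm}\label{main2}
Assume \eqref{S}. If $\sigma<1/p$, then $0<\calP^s(K)<\infty$.
\end{thm}

The constant $1/p$ cannot be increased. Theorem \ref{planarThm} below gives, for a large class of planar digit sets, projections with $\calP^s(K)=0$ and $\sigma$ at most slightly above $1/p$. In particular, exponential separation at all scales does not suffice for positive packing measure. The value of the exponent matters.

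Behind both theorems is a description of the obstruction. A \emph{coincidence of length $n$} is a word $\beta=(\beta_0,\ldots,\beta_{n-1})\in E^n$ with
\[
\beta_0\ne0\quad\text{and}\quad\Big|\sum_{j<n}\beta_j\lambda^j\Big|\le2R\lambda^n.
\]
It records how two nearby cylinders with different first digits differ. Let $k(n)$ be the least number of non-zero digits in a coincidence of length $n$, with $k(n)=\infty$ if there are no such words. Finally, put
\[
\theta:=\max\Big\{p,\frac{(N-1)\lambda}{1-\lambda}\Big\}<1.
\]

\begin{thm}\label{main3}
Assume \eqref{S}.
\begin{itemize}
\item[(a)] If $\liminf_{n\to\infty}k(n)/\log n>1/\log(1/\theta)$, then $0<\calP^s(K)<\infty$.
\item[(b)] If $\limsup_{n\to\infty}k(n)/\log n<1/\log N$, then $\calP^s(K)=0$.
\end{itemize}
\end{thm}

The two constants agree if the non-zero differences of digits are all distinct and $\lambda\le1/(N^2-N+1)$. This is the case for the digits $0,1,u$ in every base $b\ge7$, with $u$ irrational. Part (b) is Orponen's argument, with the constants tracked. The new content is part (a), which says that sparse coincidences are the \emph{only} way to lose packing measure. We do not decide what happens at the thresholds themselves, such as $\kappa(u)=3$, and the method does not handle unequal contraction ratios.

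The main external ingredient is the following theorem of P. Shmerkin, obtained by letting $q\to\infty$ in \cite[Theorem 6.2 and Lemma 1.7]{Sh}.

\begin{thm}\label{shmerkin}
Let $F\subset\R$ be finite and exponentially separated, and let $(w_a)_{a\in F}$ be a positive probability vector. Let $\nu$ be the distribution of $\sum_{j\ge0}Z_j\lambda^j$, where the $Z_j$ are independent with distribution $w$. Then for every
\[
t<\min\Big\{1,\frac{\log\max_aw_a}{\log\lambda}\Big\}
\]
there is $C_t$ such that $\nu(B(x,r))\le C_tr^t$ for all $x\in\R$ and $r\in(0,1]$.
\end{thm}

At scale $\lambda^n$, this theorem carries an error of size $\exp(o(n))$, whereas packing measure is decided by probabilities of order $1/n$. We bridge the gap by amplification, in the spirit of the tensor power trick. If sparse coincidences were too numerous, we could superpose many shifted copies of them and obtain exponentially many words with almost the same value. The difficulty is to show that the copies can be recovered from their superposition.

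\section{Packing measures and entropy}

Let $\tn$ be the uniform product measure on $\Omega:=D^{\{0,1,\ldots\}}$, let $\pi(\omega):=\sum_j\omega_j\lambda^j$, and let $\mu:=\pi_\sharp\tn$ be the natural measure on $K$. We use packing measure only through the lower density
\[
\Theta^s_*(\mu,x):=\liminf_{r\to0}\frac{\mu(B(x,r))}{(2r)^s},
\]
where balls are closed. We need three facts.
\begin{itemize}
\item[(P1)] $\calP^s(K)<\infty$.
\item[(P2)] If $\Theta^s_*(\mu,x)<\infty$ on a set of positive $\mu$ measure, then $\calP^s(K)>0$.
\item[(P3)] If $\Theta^s_*(\mu,x)=\infty$ for $\mu$ almost every $x$, then $\calP^s(K)=0$.
\end{itemize}
The first two follow from \cite[Theorem 6.11]{Ma}, since $\mu(B(x,R\lambda^n))\ge N^{-n}=\lambda^{ns}$ for $x\in K$. The third is the reduction used in \cite{Or}: if $\calP^s(K)>0$, then $\mu$ is a multiple of $\calP^s|_K$ by \cite[Corollary 2.2]{PSS}, and so has finite lower density almost everywhere by \cite[Theorem 6.10]{Ma}.

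The Shannon entropy of a discrete random variable $X$ is denoted by $H(X)$. Logarithms are natural. For every positive function $f$ on a countable set containing the values of $X$, Jensen's inequality gives
\begin{equation}\label{gibbs}
H(X)+\E\log f(X)\le\log\sum_xf(x).
\end{equation}
For example, let $h=(h_1,\ldots,h_V)$ be a random sequence of non-negative integers with random length $V\le V_0$, and let $0<x\le1/2$. Taking $f(h)=\prod_i(1-x)x^{h_i}$ in \eqref{gibbs}, we get
\begin{equation}\label{coding}
H(h)\le\log(V_0+1)+2x\,\E V+\log(1/x)\,\E\sum_ih_i.
\end{equation}

A \emph{pattern} is a finitely supported sequence $\gamma=(\gamma(0),\gamma(1),\ldots)$ with entries in $E$. Finite words are regarded as patterns. We write $|\gamma|$ for the number of non-zero entries, $\gamma|_m$ for the restriction to the positions $j<m$, and
\[
\val\gamma:=\sum_j\gamma(j)\lambda^j,\qquad\varphi(\gamma):=\prod_j\varphi(\gamma(j)),
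\]
where $\varphi(a):=\sharp\{d\in D:d+a\in D\}/N$ for $a\in E$. Note that $\varphi(0)=1$ and $\sum_{a\in E}\varphi(a)=N$. The numbers $\Delta_n(E)$ are non-increasing, so by \eqref{S} they are all positive. Hence distinct patterns have distinct values.

A pattern $\gamma$ is \emph{available at} $\omega\in\Omega$ if $\omega_j+\gamma(j)\in D$ for all $j$. This event has probability $\varphi(\gamma)$.

\section{The overlap estimate and some reductions}

Since $R=(\max E)/(1-\lambda)$, the entries of a pattern in the positions $m\le j<n$ contribute at most $R(\lambda^m-\lambda^n)$ to its value. It follows that every non-empty initial segment of a coincidence is a coincidence. In particular, $k(n)$ is non-decreasing. The central quantity of the paper is
\[
q(n):=\tn[\text{some coincidence of length } n \text{ is available}].
\]
A single coincidence shows that $q(n)\ge N^{-k(n)}$. The next theorem is a converse, and all the positive results will be deduced from it.

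\begin{thm}\label{estimate}
Assume \eqref{S}, and let $0<\varepsilon<\min\{1,\log(1/\theta)\}$. Then, for all large $n$,
\[
q(n)\le\exp\Big(-\big(\log(1/\theta)-\varepsilon\big)\,k\big(\lfloor n^{1-\varepsilon}\rfloor\big)\Big).
\]
\end{thm}

The link with packing measure is provided by two lemmas.

\begin{lemma}\label{positive}
If $\sum_nq(n)<\infty$, then $\calP^s(K)>0$.
\end{lemma}

\begin{proof}
Choose $M$ with $\sum_{i>M}q(i)\le1/2$. For $n>M$, let $G_n$ be the set of those $\omega$ such that, for every $0\le j<n-M$, no coincidence of length $n-j$ is available at $(\omega_j,\omega_{j+1},\ldots)$. Then $\tn[G_n]\ge1/2$.

Let $\omega\in G_n$, and let $\omega'\in\Omega$ satisfy $|\pi(\omega')-\pi(\omega)|\le R\lambda^n$. If the first disagreement between $\omega$ and $\omega'$ occurs at a position $j<n$, then $(\omega'_i-\omega_i)_{j\le i<n}$ is a coincidence of length $n-j$, available at $(\omega_j,\omega_{j+1},\ldots)$. So $j\ge n-M$. This shows that
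\[
\mu(B(\pi(\omega),R\lambda^n))\le N^{-(n-M)}=N^M\lambda^{ns}.
\]
With probability at least $1/2$, the sequence $\omega$ lies in infinitely many $G_n$. Now (P2) applies.
\end{proof}

The second lemma is a quantitative form of the argument in \cite{Or}.

\begin{lemma}\label{zero}
Let $0<t<1$. Suppose that for all large $n$ there is a coincidence $\beta$ of length $n$ with $\varphi(\beta)\ge n^{-t}$. Then $\calP^s(K)=0$.
\end{lemma}

\begin{proof}
Fix $n$ and $\beta$. Since $\varphi(\beta)\le p^{|\beta|}$, we have $|\beta|=O(\log n)$. For $0\le i<n$, let $\beta^i$ be the pattern $\beta|_{n-i}$ shifted $i$ steps to the right. Then $|\val\beta^i|\le2R\lambda^n$. A greedy selection yields at least $n/|\beta|^2$ indices $i$ for which the sets $i+\spt\beta$ are disjoint. The availabilities of the corresponding patterns $\beta^i$ are independent events of probability at least $n^{-t}$.

Put $t'=(1-t)/2$. By Chernoff's bound and the Borel--Cantelli lemma, almost surely at least $n^{t'}$ of these patterns are available, for all large $n$. Adding them, one at a time, to $(\omega_0,\ldots,\omega_{n-1})$ gives $n^{t'}$ distinct cylinders of length $n$, all of which $\pi$ maps into $B(\pi(\omega),3R\lambda^n)$. This ball therefore has $\mu$ measure at least $n^{t'}\lambda^{ns}$, and (P3) applies.
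\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Under the hypothesis of (a), Theorem \ref{estimate} with a small $\varepsilon$ gives $q(n)\le n^{-1-\delta}$ for some $\delta>0$ and all large $n$. Apply Lemma \ref{positive} and (P1). Part (b) follows from Lemma \ref{zero}, because $\varphi(\beta)\ge N^{-|\beta|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
First we arrange that $\theta=p$. For $g\ge1$, the set $K$ is also generated by the ratio $\lambda^g$ and the $N^g$ digits $\sum_{j<g}d_j\lambda^j$, $d_j\in D$. The new numbers $\Delta_n$ are the old numbers $\Delta_{gn}$. Since these are non-increasing, \eqref{S} persists, and $\sigma$ does not increase. Each new difference is the value of a unique word $\gamma\in E^g$, and its availability has probability $\varphi(\gamma)$. So $p$ is unchanged. Finally, $(N^g-1)\lambda^g/(1-\lambda^g)\le p$ for large $g$, because $N\lambda<1$.

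Assume, then, that $\theta=p$. Fix $\sigma<\sigma'<1/p$, and choose $t_0$ such that $\Delta_t(D)>2R\lambda^{\sigma't}$ for all $t\ge t_0$. Let $\beta$ be a coincidence of length $n$, let $t\ge t_0$, and suppose that $t':=\lceil\sigma't\rceil\le n$. If $\beta$ vanished on $[t,t')$, we would have
\[
\Delta_t(D)\le|\val\beta|_t|=|\val\beta|_{t'}|\le2R\lambda^{t'},
\]
contrary to the choice of $t_0$. So every such interval contains a non-zero digit of $\beta$, and
\[
k(n)\ge\frac{\log n}{\log\sigma'}-O(1).
\]
As $\log\sigma'<\log(1/\theta)$, Theorem \ref{main3}(a) finishes the proof.
\end{proof}

\section{Proof of the overlap estimate}

We begin by recording what Theorem \ref{shmerkin} says about patterns. Define weights on $E$ by
\[
\psi(0):=1,\qquad\psi(a):=\varphi(a)/\theta\quad\text{for }a\neq0,
\]
and put $\psi(\gamma):=\prod_j\psi(\gamma(j))$. The number $\theta$ was chosen so that
\[
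\psi\le1\quad\text{and}\quad\Psi:=\sum_{a\in E}\psi(a)=1+\frac{N-1}{\theta}\le\frac1\lambda.
\]

\begin{lemma}\label{fibre}
Let $\delta>0$, and let $M$ be large enough, depending on $\delta$. If $\beta$ is any random word in $E^M$ and $Z:=\lfloor\lambda^{-M}\val\beta\rfloor$, then
\[
H(\beta)+\E\log\psi(\beta)\le H(Z)+\delta M.
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{shmerkin} with $F=E$ and $w=\psi/\Psi$. The largest weight is $1/\Psi$, so every exponent $t<t_0:=\log\Psi/\log(1/\lambda)$ is admissible. If $I$ is an interval of length $\lambda^M$, and $I'$ is its closed $R\lambda^M$-neighbourhood, then
\[
\sum_{\gamma\in E^M,\ \val\gamma\in I}\psi(\gamma)\le\Psi^M\nu(I')\le C_t'\lambda^{(t-t_0)M}.
\]
This is at most $\exp(\delta M)$ if $t$ is close to $t_0$ and $M$ is large. Now use \eqref{gibbs} conditionally on $Z$.
\end{proof}

A coincidence may be the sum of several unrelated ones, and such pieces could not be told apart in a superposition. We therefore need a way of extracting a connected piece. The \emph{depth} of a non-zero pattern $\gamma$ is the integer $T(\gamma)$ with
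\[
\lambda^{T(\gamma)+1}<|\val\gamma|\le\lambda^{T(\gamma)}.
\]
Shifting $\gamma$ to the right by $i$ steps increases its depth by $i$. Two patterns are \emph{adjacent} if their depths differ by at most $2$.

The following \emph{merging procedure} can be run on any pattern. It reads the non-zero digits from left to right and maintains a \emph{pool} of patterns, initially empty. Each digit, when read, becomes the \emph{current pattern}. If the pool contains patterns adjacent to the current one, the one of smallest depth is removed from the pool and added to the current pattern, and the step is repeated. If there are none, the current pattern is placed in the pool, and the next digit is read.

Thus the patterns in the pool are pairwise non-adjacent, and between digits their sum is the part of the input read so far. We call them \emph{threads}. Every pattern that is current at some moment is called a \emph{node}. A thread $\gamma$ is assembled by $|\gamma|-1$ mergers, so it has $2|\gamma|-1$ nodes, including itself.

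The procedure commutes with shifts. Moreover, if it is run on a thread $\gamma$ alone, it produces the same nodes of $\gamma$ and ends with the pool $\{\gamma\}$. Indeed, while $\gamma$ is being assembled, its nodes merge only with one another, and deleting the other patterns from the pool changes none of these decisions.

Given a coincidence $\beta$ of length $n$ and $1\le\tau\le n$, let $\gamma_\tau$ be the thread containing the position $0$ after $\beta|_\tau$ has been read. If $\tau\le\tau'$, then every node of $\gamma_\tau$ is a node of $\gamma_{\tau'}$.

\begin{lemma}\label{thread}
There are $C_1>0$ and an integer $c\ge1$, depending only on $\lambda$ and $D$, such that $|\val\gamma_\tau|\le C_1\lambda^\tau$, and $|\gamma_\tau|\ge k(\tau-c)$ if $\tau>c$.
\end{lemma}

\begin{proof}
Let $T$ be the smallest depth in the pool after $\beta|_\tau$ has been read. The depths in the pool differ by at least $3$, and $\lambda<1/2$. Hence
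\[
2R\lambda^\tau\ge|\val\beta|_\tau|\ge\lambda^{T+1}-\sum_{i\ge1}\lambda^{T+3i}\ge\tfrac12\lambda^{T+1}.
\]
So $|\val\gamma_\tau|\le\lambda^T\le C_1\lambda^\tau$ with $C_1=4R/\lambda$. If $C_1\lambda^c\le R$, then the restriction of $\gamma_\tau$ to the first $\tau-c$ positions has value at most $2R\lambda^{\tau-c}$ in modulus. It is therefore a coincidence of length $\tau-c$.
\end{proof}

We are ready for the main argument.

\begin{proof}[Proof of Theorem \ref{estimate}]
Fix a large $n$ with $q(n)>0$. Choose $\omega$ according to $\tn$, conditioned on the event that some coincidence of length $n$ is available. Let $\beta$ be the lexicographically first such coincidence. The threads $\gamma_\tau$ are now random patterns, and their expected sizes
\[
\ell_\tau:=\E|\gamma_\tau|\in[1,\tau]
\]
are non-decreasing in $\tau$.

The thread $\gamma_\tau$ is available at $\omega$, so it equals any given pattern $\gamma$ with probability at most $\varphi(\gamma)/q(n)$. Hence $H(\gamma_\tau)\ge\log q(n)-\E\log\varphi(\gamma_\tau)$, that is,
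\begin{equation}\label{lower}
H(\gamma_\tau)+\E\log\psi(\gamma_\tau)\ge\log q(n)+\ell_\tau\log(1/\theta).
\end{equation}
Our aim is to bound the left hand side from above, on average over $\tau$.

\smallskip
\emph{Choosing a scale.} Put $m_0:=\lfloor n^{1-\varepsilon}\rfloor+c$ and $J:=\lfloor(\varepsilon/2)\log_2n\rfloor$. For large $n$ we have $2^Jm_0\le n$. The product of the $J$ ratios $\ell_{2m}/\ell_m$, where $m=m_0,2m_0,\ldots,2^{J-1}m_0$, is at most $n$. So one of these numbers $m$ satisfies
\begin{equation}\label{doubling}
\ell_{2m}\le n^{1/J}\ell_m\le A\ell_m,\qquad A:=2^{3/\varepsilon}.
\end{equation}
Fix this $m$. By Lemma \ref{thread},
\begin{equation}\label{size}
\ell_m\ge k(\lfloor n^{1-\varepsilon}\rfloor).
\end{equation}
Below, $C$ denotes constants depending only on $\lambda$, $D$ and $\varepsilon$.

\smallskip
\emph{The superposition.} Let $\eta\in(0,1/2)$ be a small number, to be chosen independently of $n$, and put $\rho:=\eta/\ell_{2m}$. Form a random set $\calT$ by including each $\tau\in\{m+1,\ldots,2m\}$ independently with probability $\rho$. For each $\tau$ in this range, let $\Gamma_\tau$ be a copy of $\gamma_\tau$ shifted $2m-\tau$ steps to the right. The copies are independent of each other and of $\calT$. The pattern $\Gamma_\tau$ is supported in $[0,2m)$, its first non-zero digit is at the position $2m-\tau$, and
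\begin{equation}\label{small}
|\val\Gamma_\tau|\le C_1\lambda^{2m}.
\end{equation}
Write $\calX:=(\calT,(\Gamma_\tau)_{\tau\in\calT})$. All sums over $\tau$ with no stated range run over $m<\tau\le2m$. We have
\begin{equation}\label{entropyX}
H(\calX)\ge H(\calX\mid\calT)=\rho\sum_\tau H(\gamma_\tau).
\end{equation}
The expected total number of non-zero digits in the selected copies is $U:=\rho\sum_\tau\ell_\tau$. By \eqref{doubling},
\begin{equation}\label{U}
U\ge\eta m/A.
\end{equation}

For $0\le j<2m$, let $Y_j$ be the number of $\tau\in\calT$ with $\Gamma_\tau(j)\ne0$. Define $\beta^*\in E^{2m}$ as follows: if $Y_j=1$, then $\beta^*(j)$ is the one non-zero digit present at the position $j$, and otherwise $\beta^*(j)=0$. Since $\psi\le1$,
\begin{equation}\label{weights}
\E\log\psi(\beta^*)\ge\rho\sum_\tau\E\log\psi(\gamma_\tau).
\end{equation}
We now construct two records $\calS_1,\calS_2$ of small entropy such that $\beta^*$, $\calS_1$ and $\calS_2$ together determine $\calX$.

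\smallskip
\emph{The first record.} Let $\calS_1$ consist of the sequence $(Y_j\mathbf 1_{Y_j\ge2})_{j<2m}$ and, for each $j$ with $Y_j\ge2$, the list of the non-zero digits at the position $j$, in order of increasing $\tau$. Since $\spt\gamma_\tau\subset\spt\gamma_{2m}$,
\[
\E Y_j\le\rho\,\E\,\sharp\{\tau:j-2m+\tau\in\spt\gamma_{2m}\}\le\rho\ell_{2m}=\eta.
\]
The variable $Y_j$ is a sum of independent indicators, so
\[
\E\sum_jY_j\mathbf 1_{Y_j\ge2}\le\sum_j\E[Y_j(Y_j-1)]\le\sum_j(\E Y_j)^2\le\eta U.
\]
Apply \eqref{coding} with $x=\eta^2$, allow $\log\sharp E$ for each listed digit, and use \eqref{U}. This gives
\begin{equation}\label{S1}
H(\calS_1)\le C\eta\log(1/\eta)\,U+C\log m.
\end{equation}

\smallskip
\emph{The second record.} From $\beta^*$ and $\calS_1$ we can list all the non-zero digits of the selected copies, with their positions, ordered first by position and then by $\tau$. What we do not know is which digits belong to the same copy.

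Consider the following \emph{joint run} on this list. There is one common pool, but every current pattern does exactly what it would do in the merging procedure for its own copy $\Gamma_\tau$. The final pool is $\{\Gamma_\tau:\tau\in\calT\}$. It determines $\calX$, because $\tau$ can be read off from the first position of $\Gamma_\tau$. So it suffices to record enough information to reproduce the joint run.

For $\tau\in\calT$ and a node $v$ of $\Gamma_\tau$, let $X_v$ be the number of nodes of the other selected copies which are adjacent to $v$. To each node $v$, in order of appearance in the joint run, we attach an integer $h_v$.
\begin{itemize}
\item If $X_v=0$, put $h_v=0$. In this case all the patterns in the common pool adjacent to $v$ belong to the same copy as $v$, and the ordinary merging rule gives the correct decision.
\item If $X_v\ge1$ and $v$ is placed in the pool, put $h_v=1$.
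\item If $X_v\ge1$ and $v$ merges with the $i$th of the patterns in the pool adjacent to it, counted in order of arrival, put $h_v=1+i$.
\end{itemize}
The sequence $\calS_2:=(h_v)$ allows us to reproduce the joint run step by step. When $v$ is current, at most two patterns of its own copy in the pool are adjacent to it. Hence $h_v\le X_v+3$, and therefore $h_v\le4X_v$ in all cases.

To estimate $X_v$, fix an integer $T$. The nodes of $\gamma_{\tau'}$ are among those of $\gamma_{2m}$. A given node $v'$ of $\gamma_{2m}$ satisfies $|T(v')+2m-\tau'-T|\le2$ for at most five values of $\tau'$. So the expected number of nodes of selected copies with depth in $[T-2,T+2]$ is at most $\rho\cdot5\cdot2\ell_{2m}=10\eta$. The expected total number of nodes is at most $2U$, and different copies are independent. Consequently,
\[
\E\sum_vh_v\le4\cdot10\eta\cdot2U=80\eta U.
\]
There are never more than $4m^2$ nodes, so \eqref{coding} with $x=\eta$ gives
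\begin{equation}\label{S2}
H(\calS_2)\le C\eta\log(1/\eta)\,U+C\log m.
\end{equation}

\smallskip
\emph{Conclusion.} The number $\val\beta^*$ equals $\sum_{\tau\in\calT}\val\Gamma_\tau$ minus the contribution of the digits listed in $\calS_1$. By \eqref{small}, once $\calS_1$ is known, the variable $Z=\lfloor\lambda^{-2m}\val\beta^*\rfloor$ has at most $2C_1m+2$ possible values. Thus $H(Z)\le H(\calS_1)+C\log m$. Combining \eqref{entropyX}, \eqref{weights}, Lemma \ref{fibre}, \eqref{S1} and \eqref{S2}, we obtain
\begin{align*}
\rho\sum_\tau\big[H(\gamma_\tau)+\E\log\psi(\gamma_\tau)\big]&\le H(\beta^*)+\E\log\psi(\beta^*)+H(\calS_1)+H(\calS_2)\\
&\le2\delta m+C\eta\log(1/\eta)\,U+C\log m.
\end{align*}
Choose $\eta$ so that $C\eta\log(1/\eta)\le\varepsilon/3$, and then take $\delta=\varepsilon\eta/(6A)$. Since $m\ge n^{1-\varepsilon}$, it follows from \eqref{U} that the right hand side is at most $\varepsilon U$ for all large $n$. Comparison with \eqref{lower} yields
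\[
\rho m\log q(n)+U\log(1/\theta)\le\varepsilon U.
\]
Finally, $U\ge\rho m\ell_m$, so $\log q(n)\le-(\log(1/\theta)-\varepsilon)\ell_m$. The theorem now follows from \eqref{size}.
\end{proof}

\section{Projections of planar sets and sharpness}\label{planar}

Let $b$ be an integer, and let $B\subset\Z^2$ be a set of $N<b$ points, not all on one line. Assume that any two points of $B$ differ by less than $b/2$ in each coordinate. For irrational $u$, put
\[
\lambda=1/b,\qquad D=\{x+uy:(x,y)\in B\}.
\]
The resulting set $K_{B,u}$ is a projection of the planar self-similar set with digits $B$ in base $b$. The number $p=\max_{v\ne0}\sharp(B\cap(B+v))/N$ does not depend on $u$.

\begin{thm}\label{planarThm}
For every irrational $u$, the set $K_{B,u}$ satisfies \eqref{S} and $\sigma\le\kappa(u)$. Consequently, $0<\calP^s(K_{B,u})<\infty$ if $\kappa(u)<1/p$. For every real $\kappa>\max\{1/p,3\}$, there is $u$ with $\kappa(u)=\kappa$ and $\calP^s(K_{B,u})=0$.
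\end{thm}

\begin{proof}
The values of two distinct words in $E^n$ differ by $\sum_{j<n}(x_j+uy_j)b^{-j}$, where $x_j,y_j$ are integers of modulus less than $b$, not all zero. This number has the form
\[
b^{1-n}(X+uY),\qquad(X,Y)\in\Z^2\setminus\{0\},\quad|Y|<b^n.
\]
Let $Q$ be a large denominator of a convergent of $u$, and choose $n$ with $b^n\le Q<b^{n+1}$. By the best approximation property of convergents, $|X+uY|\ge1/(2Q)$. Hence $\Delta_n(E)\ge b^{-2n}/2$ for infinitely many $n$, which proves \eqref{S}. Similarly, if $\kappa'>\kappa(u)$, there is $c'>0$ such that $|X+uY|\ge c'b^{n(1-\kappa')}$ for all $n$. Thus $\Delta_n(D)\ge c'b^{-\kappa'n}$, and $\sigma\le\kappa(u)$. The positivity statement now follows from Theorem \ref{main2}.

Next, fix $\kappa>\max\{1/p,3\}$, and put
\[
n_j:=\lfloor\kappa^j\rfloor,\qquad\zeta:=\sum_{j\ge1}b^{-n_j}.
\]
We include the standard verification that $\kappa(\zeta)=\kappa$. The $j$th partial sum $\zeta_j$ has reduced denominator $b^{n_j}$, and $b^{-n_{j+1}}<\zeta-\zeta_j\le2b^{-n_{j+1}}$. So $\zeta$ is irrational and $\kappa(\zeta)\ge\kappa$. Given a fraction $X/Y$ with $Y$ large, let $j$ be the least index with $4Y\le b^{n_{j+1}-n_j}$. Then $b^{n_j}\le Y^{\kappa/(\kappa-1)+o(1)}$. If $X/Y\ne\zeta_j$, we get
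\[
\Big|\zeta-\frac XY\Big|\ge\frac1{Yb^{n_j}}-\frac2{b^{n_{j+1}}}\ge\frac1{2Yb^{n_j}}\ge Y^{-5/2-o(1)}.
\]
If $X/Y=\zeta_j$, then $Y\ge b^{n_j}$ and $|\zeta-X/Y|\ge Y^{-\kappa-o(1)}$. Hence $\kappa(\zeta)=\kappa$.

Choose a non-zero $v\in B-B$ attaining the maximum in the definition of $p$, and choose $w\in B-B$ linearly independent of $v$. Define
\[
u:=-\frac{w_1+\zeta v_1}{w_2+\zeta v_2}.
\]
This is the image of $\zeta$ under an invertible M\"obius map with integer coefficients, so $u$ is irrational and $\kappa(u)=\kappa$. Consider the infinite sequence with the digit $w_1+uw_2$ at the position $0$, the digit $v_1+uv_2$ at the positions $n_1,n_2,\ldots$, and zeros elsewhere. By the choice of $u$, its value is $0$. So its first $n$ entries form a coincidence $\beta$ of length $n$, and
\[
\varphi(\beta)\ge N^{-1}p^{\log n/\log\kappa}=N^{-1}n^{-t},\qquad t=\frac{\log(1/p)}{\log\kappa}<1.
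\]
Lemma \ref{zero}, applied with any exponent in $(t,1)$, gives $\calP^s(K_{B,u})=0$.
\end{proof}

To obtain Theorem \ref{main1}, take $b=4$ and $B=\{(0,0),(1,0),(0,1)\}$, so that $K_{B,u}=K_u$ and $p=1/3$. With $v=(-1,0)$ and $w=(0,1)$, the example above is $u=\sum_{j\ge1}4^{-\lfloor\kappa^j\rfloor}\in(0,1)$.

\end{document}
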